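\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib,booktabs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newenvironment{property}[1]{\par\medskip\noindent\textbf{#1}\par\noindent\ignorespaces}{\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sch}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\noindent}

\begin{document}

\title{Consistent allocation of several goods in competitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a competition pays out several goods, which rules divide them consistently? For one good the answer is Young's (1987) parametric theorem. We prove this theorem for any number $d$ of goods and any separable metric space of individual results. A rule is anonymous, continuous, and consistent if and only if it is parametric with a $d$-dimensional parameter; if prizes are not capped, one growth axiom is added. It suffices to impose consistency on groups of at most $d+1$ competitors, and this number is sharp. Young's companion theorem on welfare maximization already fails for two goods. If only rankings count, in any number of events, then the axioms permit at most $d$ cut-offs. Hence one ranking supports at most $2d+1$ different prizes, and with money alone a single event of a series decides who is paid more.
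\end{abstract}

\maketitle

\section{Introduction}

Many competitions pay in more than one currency. A sporting event hands out money and ranking points, and a sales contest hands out cash, stock, and time off. The results can be equally varied: a finishing time, a sales record, or the positions in all races of a season. The organizer may also link the goods, for instance by giving more time off to those who receive less cash.

Table~\ref{table:example} shows a simple rule for two goods. Nobody can receive more than one unit of either good, and each good is handed out from the top of the ranking until it runs out. The rule is \emph{consistent}: if it is applied again to any group of competitors, with the total they received as the endowment, then nobody's prize changes. It pays five different prizes. \citet{DK} showed that, with money alone, fair and consistent rules pay at most three. Could a cleverer link between two goods separate every position? More generally, what are all the consistent rules for several goods?

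\begin{table}[ht]
\caption{A consistent allocation of two goods}\label{table:example}
\begin{tabular}{lccccccc}
\toprule
Position & 1 & 2 & 3 & 4 & 5 & 6 & Endowment\\
\midrule
Cash & 1 & $1/2$ & 0 & 0 & 0 & 0 & $3/2$\\
Points & 1 & 1 & 1 & $1/2$ & 0 & 0 & $7/2$\\
\bottomrule
\end{tabular}
\end{table}

For one good, the general question has a classical answer. \citet{Young} proved that the anonymous, continuous, and consistent rules are the \emph{parametric} ones. A participant with characteristic $s$ receives $f(s,\lambda)$, where the number $\lambda$ is common to all and is adjusted until the endowment is spent. The proof first shows that everybody gains when the endowment grows, and then uses this fact to arrange all allocations along a line. With several goods the axioms imply no such monotonicity, and the allocations do not lie along a line.

Our first main result is that Young's theorem nevertheless holds for any number $d$ of goods, with a parameter in $\R^d$ (Theorem~\ref{thm:main}). However many competitors there are, and however complex their results, all that one needs to know about the other competitors and the endowment is summarized by $d$ numbers. We assume no monotonicity, efficiency, smoothness, or separability across goods. The results may be points of any separable metric space, so the theorem also covers vectors of claims or needs.

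The theorem also determines how much consistency is needed. For one good, it is enough to check pairs of competitors. For $d$ goods, it is enough to check groups of at most $d+1$, and the rule for such groups determines the rule for all competitions (Lemma~\ref{lem:local}). Groups of at most $d$ are not enough (Example~\ref{ex:sharp}).

Our second main result identifies what remains of monotonicity. Whenever the endowment changes, there is a non-zero linear valuation of the goods under which no competitor loses (Theorem~\ref{thm:solid}). On the other hand, a consistent rule for two goods need not maximize any additively separable objective (Example~\ref{ex:cycle}). For one good it always does.

Our third main result concerns rules that use only the rankings in one or more events. In each competition, such a rule draws at most $d$ \emph{cut-offs}, and competitors on the same side of every cut-off receive the same prize (Theorem~\ref{thm:cut}). So five prizes is the most that two goods allow for a single ranking (Corollary~\ref{cor:count}). For money alone, we describe all the rules for a series of events without ties: at each level of the average prize, at most one event matters (Corollary~\ref{cor:series}). Table~\ref{table:results} compares the results with the case of one good.

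\begin{table}[ht]
\caption{Consistent rules for one and for several goods}\label{table:results}
{\small
\begin{tabular}{llll}
\toprule
 & One good & $d$ goods & \\
\midrule
Common parameter & in $\R$ & in $\R^d$ & Th.~\ref{thm:main}\\
Group size that suffices & $2$ & $d+1$, sharp & Lem.~\ref{lem:local}, Ex.~\ref{ex:sharp}\\
Solidarity & in the good & in some linear valuation & Th.~\ref{thm:solid}\\
Separable objective & always & not always & Ex.~\ref{ex:cycle}\\
Cut-offs & $1$ & $d$, sharp & Th.~\ref{thm:cut}\\
Different prizes, one ranking & $3$ & $2d+1$, sharp & Cor.~\ref{cor:count}\\
\bottomrule
\end{tabular}}
\end{table}

\subsection{Literature overview}

The axiomatic study of prizes in rank-order competitions was started by \citet{DK}. For one good and one strict ranking, they showed that order preservation, endowment monotonicity, and consistency characterize the \emph{interval rules}. They proposed cardinal results and series of events as further problems, and asked how points and money should be chosen together. Our model contains these three features. Unlike theirs, it allows ties, and our proofs rely on them. They use the name parametric for a family defined by a weaker form of consistency; we use it in Young's sense.

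Consistency is a central principle in apportionment \citep{BY} and in claims problems \citep{AM,ThomsonBook}. The closest predecessors of Theorem~\ref{thm:main} are the theorem of \citet{Young} and its extension by \citet{Kaminski} to all separable spaces of types. \citet{Stovall} characterized asymmetric parametric rules. All three papers divide one good. \citet{Lensberg} derived separable objectives from consistency in bargaining, where each agent again receives a single number.

For several goods, consistency has been combined with further axioms to single out particular rules. Examples are the Walrasian correspondence \citep{Thomson88}, the bipartite rationing methods of \citet{MS}, and the strategy-proof rules of \citet{EF} for multidimensional single-peaked preferences, which generalize parametric rationing. We are not aware of an earlier characterization of all anonymous, continuous, and consistent rules for more than one good.

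Our proofs borrow several ideas. Replication of participants was used by \citet{Young}. The construction of the parameter follows the idea of the theorem of \citet{Brown} on inverse limits of near-homeomorphisms. Lemma~\ref{lem:local} is in the spirit of the topological theorem of \citet{Helly}. Theorems~\ref{thm:solid} and~\ref{thm:cut} use a set-valued Borsuk--Ulam theorem that goes back to \citet{Jaworowski}.

Section~\ref{sec:general} sets up the model and gives the characterization. Section~\ref{sec:rank} treats rank-order competitions, and Section~\ref{sec:end} lists some open questions. Proofs are deferred to the Appendix.

\section{Consistent prize allocation rules}\label{sec:general}

\subsection{Model}

There are $d\geq1$ divisible goods and a countably infinite set of potential competitors. The possible \emph{results} form a nonempty separable metric space $T$. A competitor with result $s$ can receive any prize in a set $X(s)\subseteq\R^d_+$. We treat two cases together.
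\begin{itemize}
\item \emph{Capped prizes.} Each $X(s)$ is nonempty, compact, and convex, and it depends continuously on $s$ in the Hausdorff metric.
\item \emph{Uncapped prizes.} Each $X(s)$ equals $\R^d_+$.
\end{itemize}
Young's claims problems are the capped case with $d=1$, $T=(0,\infty)$, and $X(s)=[0,s]$.

A \emph{profile} $(N,t)$ consists of a nonempty finite set $N$ of competitors and their results $t\in T^N$. A \emph{competition} $(N,t,E)$ adds an \emph{endowment} $E\in\sum_{i\in N}X(t_i)$. An \emph{allocation} is a point $x\in\prod_{i\in N}X(t_i)$, and it is \emph{feasible} if $\sum_i x_i=E$. A \emph{rule} $\varphi$ chooses a feasible allocation $\varphi(N,t,E)$ for each competition. We say that $x$ is \emph{selected} for $(N,t)$ if $x=\varphi(N,t,\sum_ix_i)$. Subscripts such as $t_S$ and $x_S$ denote restrictions to a group $S$.

\begin{property}{Axiom: anonymity}
If $\sigma:N\to N'$ is a bijection and $t'_{\sigma(i)}=t_i$ for all $i\in N$, then $\varphi_{\sigma(i)}(N',t',E)=\varphi_i(N,t,E)$ for all $i\in N$.
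\end{property}

\begin{property}{Axiom: continuity}
For each $N$, the allocation $\varphi(N,t,E)$ is continuous in $(t,E)$.
\end{property}

The next axiom is empty when prizes are capped. When they are not, it excludes rules such as Winner-Takes-All, under which somebody's prize stays bounded however large the endowment becomes.

\begin{property}{Axiom: shared growth}
For each sequence of competitions $(N,t^n,E^n)$ in which $t^n$ converges and $|E^n|\to\infty$, we have $|\varphi_i(N,t^n,E^n)|\to\infty$ for all $i\in N$.
\end{property}

We call a rule \emph{regular} if it satisfies these three axioms. With capped prizes, regular just means anonymous and continuous.

\begin{property}{Axiom: consistency}
If $x$ is selected for $(N,t)$, then $x_S$ is selected for $(S,t_S)$ for each nonempty $S\subseteq N$.
\end{property}

A rule is \emph{$k$-consistent} if this holds whenever $|S|\leq k$.

\subsection{Joint characterization}

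The first step is to show that small groups determine everything.

\begin{lemma}\label{lem:local}
Let $\varphi$ be regular and $(d+1)$-consistent. An allocation is selected if and only if its restriction to each group of at most $d+1$ competitors is selected. In particular, $\varphi$ is consistent, and it is determined by the competitions with at most $d+1$ competitors.
\end{lemma}

\begin{example}\label{ex:sharp}
The number $d+1$ cannot be lowered. Let $e_1,\dots,e_d$ be the unit vectors and let $e_0=(1,\dots,1)$. Take $T=\{0,\dots,d\}$, and let $X(s)$ be the segment from $0$ to $e_s$. For $\alpha>0$, let $\varphi^\alpha$ choose the feasible allocation that minimizes
\[
\alpha\sum_{i:\,t_i=0}|x_i|^2+\sum_{i:\,t_i\neq0}|x_i|^2 .
\]
These rules are regular and consistent. Any $d$ of the vectors $e_s$ are linearly independent, so all anonymous rules agree on competitions with at most $d$ competitors. With one competitor of each result and $E=e_0$, however, $\varphi^\alpha$ gives $e_0/(1+\alpha)$ for result $0$. The rule that uses $\alpha=|N|$ is regular and $d$-consistent, but it is not $(d+1)$-consistent.
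\end{example}

Young's function $f(s,\lambda)$ rises from the smallest to the largest admissible prize as $\lambda$ runs through an interval. We need counterparts of both the boundary condition and the monotonicity.

A vector $u$ is \emph{normal} to a convex set $K$ at $y\in K$ if $u\cdot(z-y)\leq0$ for all $z\in K$. A map $g:K\to K'$ between convex subsets of $\R^d$ is \emph{face preserving} if each vector normal to $K$ at a point $y$ is normal to $K'$ at $g(y)$. For boxes, this says that a coordinate of $g(y)$ is minimal or maximal whenever the same coordinate of $y$ is.

An \emph{additive order} is a linear order $\succeq$ on $\R^d$ such that $x\succeq y$ implies $x+z\succeq y+z$ for all $z$. Lexicographic orders are examples.

\begin{property}{Parametric rules}
Let $\Lambda\subseteq\R^d$ be nonempty, compact, and convex if prizes are capped, and let $\Lambda=\R^d_+$ otherwise. Let $f$ be a continuous function on $T\times\Lambda$ with $f(s,\lambda)\in X(s)$ that satisfies two conditions.
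\begin{enumerate}[(P1)]
\item Each $f(s,\cdot):\Lambda\to X(s)$ is face preserving, and $|f(s^n,\lambda^n)|\to\infty$ whenever $s^n$ converges and $|\lambda^n|\to\infty$.
\item For any $\lambda,\lambda'\in\Lambda$ there is an additive order in which $f(s,\lambda')\succeq f(s,\lambda)$ for all $s\in T$.
\end{enumerate}
The parametric rule with representation $f$ is given by
\[
\varphi_i(N,t,E)=f(t_i,\lambda),\qquad\text{where $\lambda\in\Lambda$ solves }\sum_{j\in N}f(t_j,\lambda)=E .
\]
\end{property}

Every such $f$ defines a rule. As the Appendix shows, (P1) ensures that the equation has a solution, and (P2) ensures that all solutions give the same prizes.

\begin{example}
Let $T=(0,1]$, $X(s)=[0,s]\times[0,1]$, $\Lambda=[0,1]^2$, and
\[
f(s,\lambda)=\bigl(s\lambda_1,\ \lambda_2^{\,1+s\lambda_1}\bigr).
\]
Cash is proportional to sales, and those with less cash receive more time off. For (P2), compare cash first if $\lambda_1\neq\lambda_1'$, and time off first otherwise.
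\end{example}

\begin{theorem}\label{thm:main}
For any number $d$ of goods, the following statements about a rule are equivalent.
\begin{enumerate}[(i)]
\item It is regular and $(d+1)$-consistent.
\item It is regular and consistent.
\item It is a parametric rule.
\end{enumerate}
Moreover, the representation can be chosen such that, for some results $s_1,s_2,\dots$ and positive weights $\varepsilon_1,\varepsilon_2,\dots$,
\begin{equation}\label{eq:ref}
\lambda=\sum_{k=1}^\infty\varepsilon_kf(s_k,\lambda)\qquad\text{for all }\lambda\in\Lambda .
\end{equation}
\end{theorem}

Equation~\eqref{eq:ref} gives the parameter a meaning. It is the endowment of one fixed reference population, and each competitor receives what the same result would earn in that population.

\subsection{Solidarity and welfare}

Additive orders can be wild: they need not refine the order given by any non-zero linear function. The next theorem shows that the competitors nevertheless always move together in some linear sense.

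\begin{theorem}\label{thm:solid}
Let $\varphi$ be regular and consistent. For any competitions $(N,t,E)$ and $(N,t,E')$, there is a non-zero $\pi\in\R^d$ such that
\[
\pi\cdot\varphi_i(N,t,E')\geq\pi\cdot\varphi_i(N,t,E)\qquad\text{for all }i\in N .
\]
\end{theorem}

The coordinates of $\pi$ may have either sign. By consistency, the same conclusion holds for the unchanged competitors when others enter, leave, or change their results.

For $d=1$, Theorem~\ref{thm:solid} is endowment monotonicity. Together with \eqref{eq:ref}, it shows that $f$ can be chosen non-decreasing in $\lambda$. So Theorem~\ref{thm:main} contains Young's theorem.

\citet{Young} also proved that each parametric rule for one good chooses the unique feasible maximizer of some objective $\sum_iW(t_i,x_i)$. This fails for two goods, even if $W$ is an arbitrary real function.

\begin{example}\label{ex:cycle}
Let $T=\{1,2\}$, $X(s)=[0,2]^2$, and $c=(1,1)$. Let $M_1$ be the rotation by $60^\circ$ and let $M_2$ be the identity. The rule chooses the feasible $x$ such that
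\[
\sum_{i\in N}M_{t_i}(x_i-c)\cdot(y_i-x_i)\geq0\qquad\text{for all feasible }y .
\]
Such an $x$ exists by Brouwer's theorem. It is unique because $z\cdot M_sz>0$ for $z\neq0$. Uniqueness gives anonymity. It also gives continuity, since the feasible polytope varies continuously with $E$. Consistency follows by taking $y=x$ outside a group.

For two competitors with results $1$ and $2$, the allocation $(c+z,c+M_1z)$ is selected for each unit vector $z$. Suppose it is the unique maximizer of $W(1,x_1)+W(2,x_2)$, and put $h=W(1,\cdot)-W(2,\cdot)$. Comparing it with the allocation in which the prizes are swapped gives $h(c+z)>h(c+M_1z)$. Six rotations give $h(c+z)>h(c+z)$, a contradiction.
\end{example}

\section{Rank-order competitions}\label{sec:rank}

\subsection{Cut-offs}

Now let a competition consist of $m\geq1$ events, and let the set $X(s)=X$ be the same for all results. We encode the rankings by scores. So $T=\Q^m$ with the discrete metric, and $t_{ir}>t_{jr}$ means that $i$ finishes ahead of $j$ in event $r$. Ties are allowed. Continuity now only concerns the endowment.

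\begin{property}{Axiom: ordinality}
If $t$ and $t'$ induce the same ranking of $N$ in each event, ties included, then $\varphi(N,t,E)=\varphi(N,t',E)$.
\end{property}

A \emph{cut-off} is a pair $(r,c)$ of an event and a score. Competitor $i$ is above, on, or below it according as $t_{ir}>c$, $t_{ir}=c$, or $t_{ir}<c$.

\begin{theorem}\label{thm:cut}
Let $\varphi$ be regular, consistent, and ordinal. In each competition there are at most $d$ cut-offs such that any two competitors who are strictly on the same side of each of them receive the same prize.
\end{theorem}

The bound depends neither on the number of competitors nor on the number of events. In particular, no finite number of goods allows such a rule to reward every improvement in position.

\begin{corollary}\label{cor:count}
A regular, consistent, and ordinal rule pays at most $2d+1$ different prizes in a competition with one event. It pays at most $2^d+d$ different prizes in a competition with any number of events and no ties. For $X=[0,1]^d$ both bounds are attained, the second whenever $m\geq d$.
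\end{corollary}

\subsection{Prize money for a series of events}

Let $d=1$, with $X=[0,\bar x]$ or $X=\R_+$.

\begin{property}{Axiom: order preservation}
If $i$ finishes ahead of $j$ in every event, then $\varphi_i(N,t,E)\geq\varphi_j(N,t,E)$.
\end{property}

\begin{property}{Decisive-event rules}
There are countably many (possibly no) disjoint bounded intervals $(a_k,b_k)\subseteq X$, each with an event $r_k$. If $E/|N|\in(a_k,b_k)$, everybody first receives $a_k$. The remainder raises the competitors to $b_k$ in their order of finishing in event $r_k$ until it runs out, with tied competitors raised together. If $E/|N|$ lies in none of the intervals, the endowment is divided equally.
\end{property}

\begin{corollary}\label{cor:series}
Each decisive-event rule is regular, consistent, ordinal, and order preserving. Conversely, each rule with these properties agrees with a decisive-event rule on all competitions without ties.
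\end{corollary}

For $m=1$, these are the interval rules of \citet{DK} with bounded intervals, obtained here without assuming endowment monotonicity. For $m\geq2$, the corollary is a counterpart for prize money of the theorem of \citet{Arrow}. The decisive event may change with the average prize, but the events cannot be aggregated.

\section{Concluding remarks}\label{sec:end}

The number of goods governs the structure of consistent rules. With $d$ goods, the common parameter has $d$ coordinates, groups of $d+1$ competitors determine the rule, and rankings can be cut in at most $d$ places. An organizer who wants a regular and consistent rule with finely graded prizes must therefore use more information than rankings.

Three questions remain open. First, which additional axiom singles out the parametric rules that maximize a separable objective? Second, what are the consistent rules for uncapped prizes without shared growth? Third, \citet{DK} obtained much richer families for one good by requiring consistency only for groups of consecutive or top positions. What do these weaker axioms allow for several goods?

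\section*{Appendix}

When the profile is understood, $P(N)$ denotes the set of selected allocations and $K(N)=\sum_{i\in N}X(t_i)$. For a continuous rule, $P(N)$ is closed, and summation is a homeomorphism from $P(N)$ onto $K(N)\subseteq\R^d$. For $w\in\R^N_+$, put
\[
F_w(x)=\sum_{i\in N}w_ix_i,\qquad K_w=\sum_{i\in N}w_iX(t_i).
\]
A vector is normal to a sum of convex sets at $\sum_ix_i$ if and only if it is normal to each summand at $x_i$. We use shared growth in the following form.
\begin{itemize}
\item[(G)] If $x^n$ is selected for $(N,t^n)$, where $t^n$ converges and $\min_i|x_i^n|$ is bounded, then $x^n$ is bounded.
\end{itemize}

\subsection*{Auxiliary lemmas}

\begin{lemma}\label{lem:onto}
Let $K,K'\subseteq\R^d$ both be nonempty, compact, and convex, or both equal $\R^d_+$. Let $g:K\to K'$ be continuous and face preserving, with $|g(y)|\to\infty$ as $|y|\to\infty$. Then $g$ is onto.
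\end{lemma}

\begin{proof}
Fix $z\in K'$. It suffices to find $y$ such that $u=z-g(y)$ is normal to $K$ at $y$. Indeed, $u$ is then normal to $K'$ at $g(y)$, so $|u|^2=u\cdot(z-g(y))\leq0$.

If $K$ is compact, take a fixed point of the map that sends $y$ to the point of $K$ nearest to $y+z-g(y)$. If $K=\R^d_+$, the same construction gives $y$ such that $u$ is normal to $[0,R]^d$ at $y$. If $y_l>0$, then $u_l\geq0$. If $y_l=0$, then $g_l(y)=0$, and again $u_l\geq0$. Hence $0\leq g(y)\leq z$. For large $R$ this forces all $y_l<R$, so $u$ is normal to $\R^d_+$ at $y$.
\end{proof}

\begin{lemma}\label{lem:rep}
Let $\varphi$ be regular and $k$-consistent.
\begin{enumerate}[(i)]
\item If $S\subseteq N$ and $1\leq|S|\leq k$, then restriction maps $P(N)$ onto $P(S)$.
\item If $|N|\leq k$ and all $w_i$ are positive and rational, then $F_w:P(N)\to K_w$ is a homeomorphism.
\end{enumerate}
\end{lemma}

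\begin{proof}
(i) The map $E\mapsto\sum_{i\in S}\varphi_i(N,t,E)$ from $K(N)$ to $K(S)$ satisfies the assumptions of Lemma~\ref{lem:onto}. So $S$ can be given any total in $K(S)$, and $k$-consistency completes the argument.

(ii) We may assume that the $w_i$ are integers. Enlarge $N$ to a profile $N'$ with $w_i$ copies of each competitor $i$. Restriction $P(N')\to P(N)$ is onto by (i). It is injective because copies receive equal prizes. Under this bijection, $F_w$ becomes summation on $P(N')$, and $K(N')=K_w$ by convexity. So $F_w$ has the continuous inverse $E\mapsto\varphi(N',t',E)_N$.
\end{proof}

For zero or irrational weights, $F_w$ need not be injective, but its fibers are topologically trivial. Call a subset of $P(N)$ \emph{simple} if it is nonempty and compact and each of its neighborhoods in $P(N)$ contains a contractible open neighborhood of it.

\begin{lemma}\label{lem:fiber}
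Let $\varphi$ be regular and $k$-consistent, and let $|N|\leq k$. For each non-zero $w\in\R^N_+$ and each $z\in K_w$, the set $C=\{x\in P(N):F_w(x)=z\}$ is simple. In particular, $\{x\in P(N):x_S=y\}$ is simple for each nonempty $S\subseteq N$ and each $y\in P(S)$.
\end{lemma}

\begin{proof}
Fix $j$ with $w_j>0$. The set $D=\{x\in P(N):|x_j|\leq2(|z|+1)/w_j\}$ is compact by (G). Prizes are non-negative, so $D$ contains each $x\in P(N)$ that satisfies $|F_{w'}(x)|\leq|z|+1$ for some $w'\geq0$ with $w'_j\geq w_j/2$. In particular, $C\subseteq D$ is compact.

Write $z=\sum_iw_iz_i$ with $z_i\in X(t_i)$, and take positive rational vectors $w^n\to w$. By Lemma~\ref{lem:rep}, there are $x^n\in P(N)$ with $F_{w^n}(x^n)=\sum_iw_i^nz_i$. They eventually lie in $D$, and any limit point lies in $C$. So $C$ is nonempty.

Let $V\supseteq C$ be open. Choose $\delta\in(0,1)$ with $|F_w-z|\geq2\delta$ on $D\setminus V$. Choose a positive rational $w'$ with $w'_j\geq w_j/2$ and $|F_{w'}-F_w|<\delta$ on $D$. Then
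\[
C\subseteq\{x\in P(N):|F_{w'}(x)-z|<\delta\}\subseteq V .
\]
By Lemma~\ref{lem:rep}, the open set in the middle is homeomorphic to the intersection of $K_{w'}$ with a ball, so it is contractible.

For the last claim, let $w$ be the indicator of $S$ and let $z=\sum_{i\in S}y_i$.
\end{proof}

The next lemma is a form of the antipodal theorem of \citet{Jaworowski}. We include the standard proof by approximation.

\begin{lemma}\label{lem:BU}
Let $Z$ be the boundary of a convex body in $\R^{d+1}$ that is symmetric about the origin. Let $\Phi$ be an upper semicontinuous correspondence from $Z$ to $P(N)$ with simple values. Then $\Phi(z)\cap\Phi(-z)\neq\emptyset$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Call a map $g$ into $P(N)$ \emph{$\delta$-close} on $\sigma\subseteq Z$ if, for some $z$, the set $\sigma$ lies within distance $\delta$ of $z$ and $g(\sigma)$ lies within distance $\delta$ of $\Phi(z)$. We claim that for each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ with the following property. If a simplex $\sigma$ of a triangulation of $Z$ has diameter less than $\delta$, then each continuous map on its boundary that is $\delta$-close on every facet has a continuous $\varepsilon$-close extension to $\sigma$.

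For each $z$, choose a contractible open set $O_z\supseteq\Phi(z)$ within distance $\varepsilon$ of $\Phi(z)$. Choose $r_z\in(0,\varepsilon)$ such that the $r_z$-neighborhood of $\Phi(z')$ lies in $O_z$ whenever $|z'-z|\leq r_z$. Cover $Z$ by finitely many balls with centers $z$ and radii $r_z/3$, and let $\delta$ be the smallest radius. If $\sigma$ meets the ball around $z$, then its boundary is mapped into $O_z$, and the map extends within $O_z$. This proves the claim.

Apply the claim $d$ times and take a sufficiently fine triangulation. Choose $g(v)\in\Phi(v)$ at each vertex $v$, and extend $g$ one dimension at a time. This gives a continuous $g:Z\to P(N)$ that is $\varepsilon$-close on each simplex. Since $P(N)$ embeds in $\R^d$, the Borsuk--Ulam theorem gives $z$ with $g(z)=g(-z)$. Let $\varepsilon\to0$ and use the compactness of the graph of $\Phi$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:general}}

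The next proof uses Mayer--Vietoris sequences and two standard facts \citep[Chapter~6]{Spanier}. First, the \v{C}ech cohomology of a compact subset of a metric space is the direct limit of that of its neighborhoods. Hence a simple set has the \v{C}ech cohomology of a point. Second, by Alexander duality, the complement of such a compact set in a sphere is \emph{acyclic}, that is, it has the singular homology of a point.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:local}}]
Call a group \emph{small} if it has between $1$ and $d+1$ members. Only the `if' part needs proof. Suppose that $x$ is an allocation for $(N,t)$ with $x_S\in P(S)$ for all small $S$, but $x\notin P(N)$.

\step{1}{We enlarge each $P(S)$ to a $d$-sphere.}
For nonempty $S\subseteq N$, let
\[
Q(S)=\{(y_i+u)_{i\in S}:\ y\in P(S),\ u\text{ is normal to each }X(t_i)\text{ at }y_i\}.
\]
Each point of $\R^d$ is uniquely of the form $E+|S|u$ with $u$ normal to $K(S)$ at $E$, where $E$ is its nearest point in $K(S)$. So summation is a homeomorphism from $Q(S)$ onto $\R^d$. If $q=(y_i+u)_i\in Q(S)$ has some coordinate $q_i\in X(t_i)$, then $u=0$.

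For a probability vector $w$ on $S$, put $G(w,q)=\sum_iw_iq_i=F_w(y)+u$. We claim that if $G(w,q)$ stays bounded while $w$ and $q$ vary, then so does $q$. Indeed, $F_w(y)$ is the point of $K_w$ nearest to $G(w,q)$, and $K_w$ contains the bounded point $F_w(x_S)$. So $u$ and $F_w(y)$ are bounded. Some $w_i$ is at least $1/|S|$, so $\min_i|y_i|$ is bounded, and (G) proves the claim.

Let $\mathbb S=\R^d\cup\{\infty\}$ be the $d$-sphere. Let $\bar Q(S)\subseteq\mathbb S^S$ consist of $Q(S)$ and the point $(\infty,\dots,\infty)$, which we also denote by $\infty$. Put $G(w,\infty)=\infty$. By the claim, $\bar Q(S)$ is a $d$-sphere and $G$ is jointly continuous with values in $\mathbb S$. For uniform $w$, the map $G(w,\cdot)$ is a homeomorphism. If $S$ is small and $S\subseteq S'$, then restriction maps $\bar Q(S')$ into $\bar Q(S)$ by $(d+1)$-consistency.

\step{2}{For small $S$, the set $V(S)=\{q\in\bar Q(S):q_i\neq x_i\text{ for all }i\in S\}$ is acyclic.}
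Let $A_i=\{q\in\bar Q(S):q_i=x_i\}$. For nonempty $I\subseteq S$, we have
\[
\bigcap_{i\in I}A_i=\{y\in P(S):y_I=x_I\},
\]
which is simple by Lemma~\ref{lem:fiber}. By Mayer--Vietoris and induction on the number of sets, $\bigcup_iA_i$ has the \v{C}ech cohomology of a point. Its complement in the sphere $\bar Q(S)$ is $V(S)$.

\step{3}{We glue the sets $V(S)$ together.}
Let $B$ be the set of probability vectors on $N$ with small support, and let
\[
Y=\{(w,q):w\in B,\ q\in V(\supp w)\}.
\]
Metrize $Y$ so that $(w^n,q^n)\to(w,q)$ if and only if $w^n\to w$ and $q^n_i\to q_i$ in $\mathbb S$ for each $i\in\supp w$. (View $\mathbb S$ as the unit sphere of $\R^{d+1}$ and identify $(w,q)$ with $(w_iq_i)_{i\in N}$.)

The map $G:Y\to\mathbb S$ is continuous. Indeed, let $(w^n,q^n)\to(w,q)$. Each subsequence has a further subsequence along which $\supp w^n$ is a fixed set $S'$ and $q^n\to q'$ in $\bar Q(S')$. Then $q'$ restricts to $q$, and $G(w^n,q^n)\to G(w,q')=G(w,q)$.

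We show that the projection $\rho:Y\to B$ induces an isomorphism in homology. The open sets $O_i=\{w\in B:w_i>0\}$ cover $B$. An intersection $O_S=\bigcap_{i\in S}O_i$ is empty unless $S$ is small. For small $S$, let $b_S$ be the uniform vector on $S$. The homotopy $(1-\theta)w+\theta b_S$ contracts $O_S$, and it preserves supports for $\theta<1$. Keep $q$ fixed for $\theta<1$ and restrict it to $S$ at $\theta=1$. This gives a deformation retraction of $\rho^{-1}(O_S)$ onto $\{b_S\}\times V(S)$. So $O_S$ and $\rho^{-1}(O_S)$ are both acyclic or both empty. The assertion follows from Mayer--Vietoris and the five lemma, by induction on the number of sets in the cover.

\step{4}{We reach a contradiction.}
Since $x\notin P(N)$, the open sets $\{q:q_i\neq x_i\}$ with $i\in N$ cover the $d$-sphere $\bar Q(N)$. Triangulate the sphere so finely that the star of each vertex lies in one of these sets. Send the vertex to the corresponding unit vector of $\R^N$, and extend affinely. Each simplex has at most $d+1$ vertices. So we obtain a continuous map $\omega:\bar Q(N)\to B$ such that $\omega_i(q)>0$ implies $q_i\neq x_i$.

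Define continuous maps $\alpha,\beta:\bar Q(N)\to Y$ by
\[
\alpha(q)=(\omega(q),q_{\supp\omega(q)}),\qquad\beta(q)=(\omega(q),\infty).
\]
Since $\rho\alpha=\rho\beta$, Step~3 shows that $\alpha$ and $\beta$ induce the same map in homology. The map $G\beta$ is constant, so $G\alpha:\bar Q(N)\to\mathbb S$ has degree zero. But $G\alpha(q)=G(\omega(q),q)$, and moving $\omega(q)$ linearly to the uniform vector on $N$ deforms this map into a homeomorphism by Step~1. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Statements (i) and (ii) are equivalent by Lemma~\ref{lem:local}.

Let $f$ satisfy (P1) and (P2). By Lemma~\ref{lem:onto}, the map $\lambda\mapsto\sum_if(t_i,\lambda)$ is onto $K(N)$. Suppose that $\lambda$ and $\lambda'$ have the same image. The differences $f(t_i,\lambda')-f(t_i,\lambda)$ are non-negative in one additive order and sum to zero, so they all vanish. Thus $f$ defines a rule, which is clearly anonymous and consistent.

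Take competitions $(N,t^n,E^n)$ with parameters $\lambda^n$ and with $t^n\to t$. If $E^n\to E$, then $\lambda^n$ is bounded by (P1), and each of its limit points is a parameter for $(N,t,E)$. This gives continuity. If $|E^n|\to\infty$, then $|\lambda^n|\to\infty$ by the continuity of $f$, and (P1) gives shared growth. Hence (iii) implies (ii).

Now assume (ii). Call $p:T\to\R^d_+$ a \emph{schedule} if $(p(t_i))_{i\in N}$ is selected for every profile $(N,t)$. Let $\Sch$ be the set of schedules, with the topology of pointwise convergence. Fix a dense sequence $s_1,s_2,\dots$ in $T$, repetitions allowed, and let
\[
\Sch_R=\{p\in\Sch:|p(s_1)|\leq R\}.
\]
This set is closed in $(\R^d)^T$, and it is pointwise bounded by (G). So it is compact by Tychonoff's theorem. We will identify $\Sch$ with a convex subset of $\R^d$.

\step{1}{For each selected allocation $x$ there is a schedule with $p(t_i)=x_i$ for all $i$.}
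Let $D\subseteq T$ be finite and contain all $t_i$. Add one competitor for each result in $D$, and extend $x$ by Lemma~\ref{lem:rep}(i). By anonymity, the prizes define a function $p_D$ on $D$. Adding further copies by Lemma~\ref{lem:rep}(i) and then using consistency shows that $p_D$ gives a selected allocation for each profile with results in $D$. Put $p_D=0$ outside $D$. By (G), the net $(p_D)$ is pointwise bounded. Any cluster point is the required schedule.

\step{2}{If $s^n\to s$ and $p^n\in\Sch_R$, then $p^n(s^n)-p^n(s)\to0$.}
The pairs $(p^n(s^n),p^n(s))$ are bounded by (G). By continuity, each limit point is selected for two competitors who both have result $s$. By anonymity, its two prizes are equal.

In particular, each schedule is continuous, so it is determined by its values at the $s_k$.

\step{3}{We choose the reference population.}
We choose positive rational weights $\varepsilon_1=1,\varepsilon_2,\dots$ and positive numbers $1\geq\delta_1\geq\delta_2\geq\cdots$ recursively. Given $\varepsilon_1,\dots,\varepsilon_n$, let $H_n(p)=\sum_{k\leq n}\varepsilon_kp(s_k)$. By Lemma~\ref{lem:rep}(ii), $H_n(p)$ determines $p(s_1),\dots,p(s_n)$. So, by compactness, we can choose $\delta_n$ such that for all $p,p'\in\Sch_n$,
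\begin{equation}\label{eq:sep}
\max_{k\leq n}|p(s_k)-p'(s_k)|\geq\tfrac1n\quad\text{implies}\quad|H_n(p)-H_n(p')|\geq\delta_n .
\end{equation}
Then choose $\varepsilon_{n+1}$ such that $\varepsilon_{n+1}|p(s_{n+1})|\leq2^{-n-2}\delta_n$ for all $p\in\Sch_n$. If prizes are capped, require this bound for all points of $X(s_{n+1})$.

The series $H(p)=\sum_k\varepsilon_kp(s_k)$ satisfies
\begin{equation}\label{eq:tail}
|H(p)-H_n(p)|\leq2^{-n-1}\delta_n\qquad\text{for all }p\in\Sch_n .
\end{equation}
So $H$ is continuous on each $\Sch_R$. If $p\neq p'$, then \eqref{eq:sep} applies for large $n$ by Step~2, and \eqref{eq:tail} gives $|H(p)-H(p')|\geq\delta_n/2$. Hence $H$ is injective.

\step{4}{The image of $H$ is the set $\Lambda$ of all convergent sums $\sum_k\varepsilon_ky_k$ with $y_k\in X(s_k)$.}
This set is compact and convex if prizes are capped, and it equals $\R^d_+$ otherwise. It contains the image of $H$. Conversely, let $\lambda=\sum_k\varepsilon_ky_k$. By Lemma~\ref{lem:rep}(ii) and Step~1, there are schedules $p^n$ with $H_n(p^n)=\sum_{k\leq n}\varepsilon_ky_k$. Since $0\leq p^n(s_1)\leq\lambda$, they lie in $\Sch_{|\lambda|}$. By \eqref{eq:tail}, $H(p^n)\to\lambda$. So $\lambda$ belongs to the compact set $H(\Sch_{|\lambda|})$.

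\step{5}{The function $f(s,\lambda)=H^{-1}(\lambda)(s)$ is a representation of $\varphi$.}
By Step~1, the selected allocations are exactly those of the form $(f(t_i,\lambda))_i$. Equation~\eqref{eq:ref} holds by construction. The map $H$ is a homeomorphism from the compact set $\Sch_R$ onto its image, and this image contains all $\lambda\in\Lambda$ with $|\lambda|\leq R$. So $H^{-1}$ is continuous. With Step~2, it follows that $f$ is jointly continuous.

For (P1), let $u$ be normal to $\Lambda$ at $H(p)$. Varying one term of the sum shows that $u$ is normal to each $X(s_k)$ at $p(s_k)$. By the continuity of $p$ and $X$, it is normal to each $X(s)$ at $p(s)$. Next, suppose that $s^n$ converges and $f(s^n,\lambda^n)$ is bounded along a subsequence. By (G), the corresponding schedules lie in a single $\Sch_R$, so $\lambda^n$ is bounded along that subsequence.

For (P2), let $C$ be the set of finite non-negative rational combinations of the vectors $f(s,\lambda')-f(s,\lambda)$ with $s\in T$. By Lemma~\ref{lem:rep}(ii), such a combination vanishes only if all its terms do. So $C$ is a rational cone that is \emph{pointed}, meaning $C\cap-C=\{0\}$. By Zorn's lemma, it lies in a maximal pointed rational cone $C'$. If $-v\notin C'$, then $C'+\Q_+v$ is pointed, so $v\in C'$. Hence $C'\cup-C'=\R^d$. Declaring $x\succeq y$ when $x-y\in C'$ gives the required additive order.
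\end{proof}

\begin{remark}
None of the four axioms in Theorem~\ref{thm:main}(i) can be dropped. With $X=[0,1]^d$, filling the competitors' caps in a fixed order of names violates only anonymity. With $T=[0,1]$ under its usual metric, filling the caps in the order of results, with ties treated equally, violates only continuity. With uncapped prizes and $T=\{1,2\}$, dividing everything equally among those with the best result violates only shared growth. The last rule in Example~\ref{ex:sharp} violates only $(d+1)$-consistency.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:solid}}]
Let $x$ and $x'$ be the allocations for $E$ and $E'$. Put $v_i=x'_i-x_i$ and $\bar x=(x+x')/2$. Suppose that no such $\pi$ exists. By separation, the convex cone generated by the $v_i$ is all of $\R^d$. So there is a linear map $L:\R^d\to\R^N$ with $\sum_i(Lz)_iv_i=z$. Writing $-\sum_iv_i$ as a non-negative combination of the $v_i$, we also find a strictly positive $w^0$ with $\sum_iw_i^0v_i=0$. Scale it so that $w^0_i>2|(Lz)_i|$ for all $i$ and all $|z|\leq1$.

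Let $Z$ be the boundary of the cylinder $\{(z,\tau)\in\R^d\times\R:|z|\leq1,\ |\tau|\leq1\}$. On its side, where $|z|=1$, put
\[
w=w^0+\tau Lz,\qquad
y=F_w(\bar x)+\frac12\sum_{i\in N}\bigl(\tau w_i+(1-|\tau|)(Lz)_i\bigr)v_i .
\]
Since $w_i>|(Lz)_i|$, the bracket multiplying $v_i$ lies in $[-w_i,w_i]$. Hence $y\in\sum_iw_i[x_i,x_i']\subseteq K_w$. Define $\Phi(z,\tau)=\{q\in P(N):F_w(q)=y\}$, which is simple by Lemma~\ref{lem:fiber}. It contains $x'$ if $\tau=1$, and it contains $x$ if $\tau=-1$.

For $|z|<1$, put $\Phi(z,1)=\{x'\}$ and $\Phi(z,-1)=\{x\}$. These sets are simple too. The graph of $\Phi$ is closed, and it is bounded because $w\geq w^0/2$. So $\Phi$ is upper semicontinuous.

On the side we have $\sum_iw_iv_i=\tau z$, and therefore
\[
y=F_w(\bar x)+\tfrac12\bigl(\tau^2+1-|\tau|\bigr)z .
\]
Thus the antipodal points $(z,\tau)$ and $(-z,-\tau)$ have the same $w$ but different $y$, so their values are disjoint. Antipodal points with $|z|<1$ have disjoint values because $x\neq x'$. This contradicts Lemma~\ref{lem:BU}.
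\end{proof}

\subsection*{Proofs for Section~\ref{sec:rank}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cut}}]
Let $x=\varphi(N,t,E)$ and $C_r=\{t_{ir}:i\in N\}$. The set $C_r$ divides $\Q$ into finitely many \emph{pieces}, namely its own points and the complementary open intervals. A \emph{cell} is a product of pieces, one for each event. It is \emph{open} if all its pieces are intervals.

\step{1}{There is a schedule $p^*$ with $p^*(t_i)=x_i$ for all $i$ that is constant on each cell.}
By the proof of Theorem~\ref{thm:main}, the schedules with $p(t_i)=x_i$ for all $i$ form a nonempty compact set. Fix such a $p$. All points of a cell compare with a given $t_i$ in the same way, so $p$ is bounded by ordinality and (G). Fix $\varepsilon>0$ and finite sets $D_r\supseteq C_r$. Color $\Q^m$ with finitely many colors such that $p$ varies by at most $\varepsilon$ on each color class.

The product pigeonhole principle states that, for a fixed number of colors, each coloring of a product of sufficiently large finite sets has a monochromatic subproduct with factors of prescribed sizes \citep{GRS}. Start with sufficiently large finite subsets of all the intervals, and apply this principle to each cell in turn. We obtain sets $D_r'\supseteq C_r$, with as many points in each piece as $D_r$, such that the color on $\prod_rD_r'$ depends only on the cell.

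Let $\gamma_r$ be an increasing bijection of $\Q$ that maps $D_r$ onto $D'_r$. It fixes each point of $C_r$. By ordinality, $p\circ(\gamma_1\times\dots\times\gamma_m)$ is a schedule. It extends $x$, and it varies by at most $\varepsilon$ on the part of each cell that lies in $\prod_rD_r$. These are closed conditions, and they become stronger as $\varepsilon$ shrinks and the $D_r$ grow. Compactness gives $p^*$.

\medskip
Call a cut-off $(r,c)$ with $c\in C_r$ \emph{active} if $p^*$ takes different values on two open cells that differ only in event $r$, where their pieces are the two intervals adjacent to $c$.

\step{2}{At most $d$ cut-offs are active.}
Suppose that $(r_j,c_j)$ for $j=1,\dots,d+1$ are distinct and active. For each $j$, take two open cells as in the definition, with values $a_j^-\neq a_j^+$ below and above the cut-off. Choose a result $z_j$ whose score in event $r_j$ is $c_j$ and whose other scores lie in the intervals shared by the two cells.

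Consider a set $J$ of $d+1$ competitors with results $z_1,\dots,z_{d+1}$. No competitor other than $j$ has score $c_j$ in event $r_j$. So we can move each of these $d+1$ scores slightly up or down, independently, without changing any ranking. Evaluating $p^*$ at the moved results and using ordinality gives
\[
\bigl(a_1^{\sigma_1},\dots,a_{d+1}^{\sigma_{d+1}}\bigr)\in P(J)\qquad\text{for all signs }\sigma_1,\dots,\sigma_{d+1}.
\]
For a unit vector $\xi\in\R^{d+1}$, define
\[
\Phi(\xi)=\{y\in P(J):\ y_j=a_j^+\text{ if }\xi_j>0,\ \text{and }y_j=a_j^-\text{ if }\xi_j<0\}.
\]
These sets are simple by consistency and Lemma~\ref{lem:fiber}. We have $\Phi(\xi')\subseteq\Phi(\xi)$ for all $\xi'$ near $\xi$, so $\Phi$ is upper semicontinuous. But $\Phi(\xi)$ and $\Phi(-\xi)$ are always disjoint, which contradicts Lemma~\ref{lem:BU}.

\step{3}{The active cut-offs have the required property.}
Take two open cells on the same side of each active cut-off. We can pass from one to the other by crossing inactive cut-offs one at a time, so $p^*$ has the same value on both.

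Let $i$ be on no active cut-off, and let $a$ be the value of the open cells on the same sides as $i$. For small rational $\eta>0$, the results $t_i^\pm=t_i\pm(\eta,\dots,\eta)$ lie in such cells. So $(a,x_i)$ is selected for the results $(t_i^+,t_i)$, and $(x_i,a)$ is selected for $(t_i,t_i^-)$. These two competitions have the same rankings and the same endowment. By ordinality, $x_i=a$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:count}}]
With one event, $d$ cut-offs divide the scores into at most $2d+1$ pieces, and competitors on the same cut-off receive equal prizes by anonymity. Without ties, at most $d$ competitors are on a cut-off, and the others fall into at most $2^d$ classes.

For sharpness, hand out each good $l$ up to the cap in the order of some event $r_l$, treating ties equally. This rule is regular, consistent, and ordinal. For the first bound, take $2d+1$ untied competitors and $E_l=2l-\frac12$. For the second, let $r_l=l$. Take one competitor for each subset of $\{1,\dots,d\}$ and $d$ extra competitors. In event $l$, rank first the subsets that contain $l$, and then the $l$th extra competitor. With $E_l=2^{d-1}+\frac12$, the prizes are all vectors in $\{0,1\}^d$ and the vectors $e_l/2$.
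\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:series}}]
A decisive-event rule is anonymous, ordinal, and order preserving. Its prizes are non-decreasing in $E$ and sum to $E$, so they are continuous. Shared growth holds because the intervals are bounded and disjoint. If $E/|N|\in(a_k,b_k)$, then the average prize of any group lies in $[a_k,b_k]$. Inside this interval the same procedure applies to the group, and at an endpoint its prizes are equal. If $E/|N|$ lies in no interval, every group has the same average prize. So the rule is consistent.

Conversely, let $\varphi$ have the stated properties. It is endowment monotonic by Theorem~\ref{thm:solid}. Consider a competition without ties in which the prizes are not all equal. In the proof of Theorem~\ref{thm:cut}, exactly one cut-off $(r,c)$ is active. So $p^*$ has a value $a$ on the open cells below it and a value $b\neq a$ on those above it. By order preservation, $a<b$, and the competitor on the cut-off receives a prize in $[a,b]$. Hence the average prize lies in $(a,b)$. Call any triple $(a,b,r)$ that arises in this way a \emph{tier}.

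Take any profile without ties and any $j\in\{0,\dots,|N|\}$. Its rankings can be realized by results in open cells, with exactly the best $j$ competitors of event $r$ above the cut-off. So the allocation that gives $b$ to these competitors and $a$ to the others is selected. By endowment monotonicity, $\varphi$ follows the procedure for the interval $(a,b)$ and the event $r$ in every competition without ties that has $E/|N|\in[a,b]$.

Suppose that the open intervals of tiers $(a,b,r)$ and $(a',b',r')$ share a point. Take this point as the average prize in a large competition without ties. The lowest prize is then both $a$ and $a'$, and the highest is both $b$ and $b'$. If $r\neq r'$, choose opposite rankings in these two events. The winner of event $r$ then receives both $b$ and $a$, which is impossible.

So distinct tiers have disjoint intervals, and there are countably many of them. If the average prize of a competition without ties lies in none of these intervals, then all prizes are equal by the definition of a tier.
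\end{proof}

\end{document}
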